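\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The maximum spectral radius of graphs\\ with a unique $k$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Fan, Lin, and Lu [\emph{Discrete Math.} \textbf{345} (2022), 112892] found the graph of largest spectral radius among the graphs of order $n$ with a unique $1$-factor, and they posed the same problem for $k$-factors. They also asked whether two specific constructions are optimal, one for $n<2k$ and one for $n\ge2k$. We solve their problem for every $k\ge2$ and $n\ge k^c$, where $c$ is an absolute constant, by determining all extremal graphs. For odd $k$ the extremal graphs are of two types, and the type depends on the residue of $n$ modulo $2k$. We also answer both questions. The first construction is always optimal, while the second is optimal for all even $n\ge2k$ if and only if $k\le2$.
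\end{abstract}

\section{Introduction}
All graphs in this paper are finite and simple. We write $d_G(v)$, $N(v)$, and $N[v]$ for the degree, the neighborhood, and the closed neighborhood of a vertex $v$, and $G+H$ for the join of $G$ and $H$. The spectral radius $\rho(G)$ is the largest eigenvalue of the adjacency matrix of $G$. If $G$ is connected, it has a positive eigenvector, called a Perron vector. Put $[m]=\{1,\dots,m\}$ and $x(A)=\sum_{v\in A}x_v$. A $k$-factor is a $k$-regular spanning subgraph. For $n>k\ge1$ with $nk$ even, we call a graph \emph{extremal} if it has the largest spectral radius among the graphs of order $n$ with exactly one $k$-factor.

The largest size of a graph with a unique $k$-factor was found for $k=1$ by Hetyei (see \cite{Lovasz}) and for $k=2$ by Hendry \cite{Hendry}. Johann \cite{Johann} and Volkmann \cite{Volkmann} settled further cases, and in 2026 Yang \cite{Yang} settled all remaining ones. For the spectral radius, Fan, Lin, and Lu \cite{FLL} treated the case $k=1$ and raised the following problem, which is repeated in the survey \cite[Section~5]{Survey}.

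\begin{problem}[Fan, Lin, and Lu, \cite{FLL}]\label{prob:main}
Determine the maximum spectral radius of a graph of order $n$ with a unique $k$-factor, and the graphs that attain it.
\end{problem}

To describe the candidates, we regard a split graph $X$ as equipped with a partition into a clique $S(X)$ and an independent set $T(X)$. For any graph $Y$, possibly with no vertices, the composition $X\circ Y$ (see \cite{Tyshkevich}) arises from the disjoint union of $X$ and $Y$ by joining $S(X)$ completely to $V(Y)$. A composition of split graphs is again split.

For $0\le t<k$, let $B_t$ be a split graph with clique $S_1\cup S_2$ and independent set $T_1\cup T_2$, where $|S_1|=|T_2|=t$ and $|S_2|=|T_1|=k$. The set $T_2$ is completely joined to $S_1\cup S_2$, the set $T_1$ is completely joined to $S_1$, and the edges between $T_1$ and $S_2$ form a $(k-t)$-regular bipartite graph. Thus $B_0=K_k+\overline{K_k}$. For $m=qk+t$ with $q\ge1$, define
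\[
 H_m=B_t\circ\underbrace{B_0\circ\cdots\circ B_0}_{q-1},\qquad
 G_0(n,k)=H_{n/2},\qquad G_1(n,k)=H_{(n-k-1)/2}\circ K_{k+1}.
\]
The last two graphs are defined when the subscript is an integer at least $k$. Each symbol stands for any choice of the regular bipartite graph. This choice does not affect the spectral radius, because the natural partition is equitable.

In a $k$-factor of $B_t\circ Y$, the edges at $T_1$ are forced and saturate $S_1$. The edges between $T_2$ and $S_2$ are then forced and saturate $S_2$. Hence $H_m\circ Y$ has a unique $k$-factor whenever $Y$ does, and so do $G_0(n,k)$ and $G_1(n,k)$. The graph $G_0(n,k)$ is the one proposed in \cite{FLL}. For $t=0$, both graphs occur in the size problem \cite{Johann,Volkmann}.

\begin{problem}[Fan, Lin, and Lu, \cite{FLL}]\label{prob:questions}
Let $G$ be a graph of even order $n$ with a unique $k$-factor.
\begin{enumerate}
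\item[(I)] If $n<2k$, is $\rho(G)\le\rho(Q+K_{n-k})$, where $Q$ is $(2k-n)$-regular of order $k$?
\item[(II)] If $n\ge2k$, is $\rho(G)\le\rho(G_0(n,k))$?
\end{enumerate}
\end{problem}

Our first theorem solves Problem~\ref{prob:main} once $n$ exceeds a fixed power of $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $k\ge2$ and $n\ge k^c$, with $nk$ even.
\begin{enumerate}
\item[(i)] If $k$ is even, the extremal graphs are exactly the graphs $G_0(n,k)$ for even $n$, and the graphs $G_1(n,k)$ for odd $n$.
\item[(ii)] If $k$ is odd, let $t\in\{0,\dots,k-1\}$ be the residue of $n/2$ modulo $k$. The extremal graphs are exactly the graphs $G_1(n,k)$ when
\begin{equation}\label{eq:criterion}
 4t-1<\sqrt{10k^2-1}\le4t+2k-1,
\end{equation}
and the graphs $G_0(n,k)$ otherwise.
\end{enumerate}
In each case the maximum spectral radius is
\[
 \frac{2n+k-1}{\pi}-\frac12+\frac{\pi(k^2+3)+12k}{48n}+O_k(n^{-2}).
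\]
\end{theorem}

Exact equations for the maximum are given in \eqref{eq:exact}. Our second theorem, together with the case $k=1$ from \cite{FLL}, answers Problem~\ref{prob:questions} for every $k$.

\begin{theorem}\label{thm:questions}
Let $n>k\ge2$ with $nk$ even.
\begin{enumerate}
\item[(i)] If $n\le2k$, the extremal graphs are exactly the graphs $Q+K_{n-k}$, where $Q$ is $(2k-n)$-regular of order $k$.
\item[(ii)] If $k=2$ and $n$ is even, then $G_0(n,2)$ is the only extremal graph.
\item[(iii)] If $k\ge3$ and $n=2k+2\lfloor k/2\rfloor+2$, then $G_0(n,k)$ is not extremal.
\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} Extremal graphs need not have maximum size. For $k=4$ and large $n\equiv6\pmod 8$, they have one edge fewer than the maximum in \cite{Yang}. We have not computed $c$, and apart from Theorem~\ref{thm:questions}(ii) we do not determine the extremal graphs for $2k<n<k^c$.

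\section{Some technical lemmas}
Let $F$ be a spanning subgraph of a graph $R$. The edges of $F$ are called red, and the other edges of $R$ blue. We say that $F$ is \emph{unique in $R$} if no other spanning subgraph of $R$ has the same degree as $F$ at every vertex.

\begin{theorem}[Jackson and Whitty, \cite{JW}]\label{thm:JW}
If $R$ is $2$-edge-connected, $F$ is unique in $R$, and $F$ has no isolated vertex, then $d_R(v)=d_F(v)$ for some vertex $v$.
\end{theorem}

Given an ordering of $V(R)$, call a vertex \emph{free} if it is joined to every later vertex by a blue edge. Call it \emph{tight} if it has a later red neighbor and no later blue neighbor. An \emph{elimination ordering} is an ordering in which every vertex is free or tight. We use two simple facts.
\begin{enumerate}
\item[(a)] If, in some ordering, the edges from each vertex to later vertices have a single color, then $F$ is unique in $R$. This follows by examining the vertices in order.
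\item[(b)] A bridge lies in all or in none of the spanning subgraphs with the degrees of $F$. This follows from the parity of the degree sum on one side of the bridge.
\end{enumerate}

For constant weights, the next lemma is essentially due to Yang \cite[Theorem~2.4 and Corollary~2.5]{Yang}. We follow the induction given there. The case of a blue bridge needs a new argument.

\begin{lemma}\label{lem:order}
Let $F$ be a graph with positive vertex weights $x_v$. If $R$ maximizes $\sum_{uv\in E(R)}x_ux_v$ among the graphs on $V(F)$ in which $F$ is unique, then $R$ has an elimination ordering.
\end{lemma}

\begin{proof}
We argue by induction on the order. Suppose that some vertex $v$ has $d_F(v)=0$ or $d_R(v)=d_F(v)$. The status of every edge at $v$ is then forced, so $R-v$ is optimal for $F-v$. If $d_F(v)=0$, optimality also makes $v$ adjacent to all other vertices. We place $v$ first and apply induction.

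Assume now that there is no such vertex. By (b), $R$ is connected, since otherwise we could add an edge between two components. By Theorem~\ref{thm:JW}, $R$ has a bridge $ac$. Let $A\ni a$ and $C\ni c$ be its sides, and put $A'=A\setminus\{a\}$ and $C'=C\setminus\{c\}$. By (b), $R[A]$ and $R[C]$ are optimal for $F[A]$ and $F[C]$, so they have elimination orderings. We derive a contradiction in two cases.

\medskip\noindent\textbf{Case 1:} $ac$ is red.

By our assumption, the first vertex in the ordering of $A$ must be $a$, it must be free, and $A'\ne\emptyset$. Thus $d_F(a)=1$ and $a$ is adjacent to all of $A'$. The same holds for $c$. We may assume that $x_a\ge x_c$. Replace each edge $cv$ with $v\in C'$ by $av$, and add one edge between $A'$ and $C'$. The weight increases. The edge $ac$ is now forced and saturates $a$, and after $a$ and $c$ are removed the added edge is a bridge. So $F$ is still unique, a contradiction.

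\medskip\noindent\textbf{Case 2:} $ac$ is blue.

Both $A'$ and $C'$ are nonempty, and we may assume that $x(A')\le x(C')$. Let $S$ be the set of free vertices in the ordering of $A$. If $x(S)\ge x_a$, delete $ac$ and then join $S$ completely to $C$. The weight grows by $x(S)x(C)-x_ax_c>0$. By (a), applied to the ordering of $A$ followed by that of $C$, the subgraph $F$ is still unique.

If $x(S)<x_a$, delete all blue edges inside $A'$ and join $a$ completely to $C'$. Every deleted edge has an end in $S$, so the weight grows by at least $x_ax(C')-x(S)x(A')>0$. List the red neighbors of $a$, then $a$, then the rest of $A$, and then $C$ in its elimination ordering. By (a), $F$ is still unique. Both possibilities contradict the choice of $R$.
\end{proof}

\begin{corollary}\label{cor:order}
Every extremal graph is connected and has an elimination ordering with respect to its $k$-factor.
\end{corollary}

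\begin{proof}
Connecting the components of a disconnected graph by bridges increases the spectral radius and, by (b), creates no $k$-factor. So an extremal graph is connected. By the Rayleigh principle, it satisfies the hypothesis of Lemma~\ref{lem:order} with its Perron vector as weights.
\end{proof}

Let $G$ be any graph of order $n$ with a $k$-factor and an elimination ordering, and let $z$ be the number of free vertices. Label the free vertices $1,\dots,z$ from first to last, and the tight vertices $n,n-1,\dots,z+1$ from first to last. No red edge joins two free vertices, and no blue edge joins two tight ones. Hence the tight vertices span exactly $k\ell$ edges, where $\ell=n/2-z\ge0$.

For counting purposes, attach a blue loop to each free vertex. Thus we put $N^*(v)=N[v]$ for $v\le z$ and $N^*(v)=N(v)$ for $v>z$. The blue neighborhood of $i$ is then an interval $[b_i]$, and $|N^*(i)|=b_i+k$. The last vertex of the ordering is free, so
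\begin{equation}\label{eq:ferrers}
 n-k\ge b_1\ge\dots\ge b_z\ge z>b_{z+1}\ge\dots\ge b_n\ge0,
 \qquad j\le b_i\iff i\le b_j.
\end{equation}
In particular, $d_G(1)\ge\dots\ge d_G(n)$. For $m\ge0$, define
\[
 s_v(m)=\min\bigl\{|N^*(v)\setminus[m]|,\ |[m]\setminus N^*(v)|\bigr\},
 \qquad s(m)=\sum_{v=1}^n s_v(m).
\]

\begin{lemma}\label{lem:window}
With this notation, the following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{i=m-k+1}^m b_i=k(n-m)-s(m)$ for $k\le m\le n$. In particular, $b_i=0$ for $i>n-k$.
\item[(ii)] $\sum_{m=z+1}^{z+2k-1}s(m)\ge k\ell$.
\item[(iii)] If $\sum_m s(m)\le k\ell$, then $G$ is $B_0\circ\dots\circ B_0$ or $B_0\circ\dots\circ B_0\circ K_{k+1}$, possibly with no factor $B_0$ in the second case.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $s_v(m)=|N^*(v)\setminus[m]|-\max\{b_v+k-m,0\}$. The maximum counts the blue neighbors of $v$ that exceed $m-k$. Summing over $v$ and using the symmetry of adjacency gives $s(m)=\sum_{i>m}(b_i+k)-\sum_{i>m-k}b_i$, as required.

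(ii) For $v>z$, let $r_v\le k$ be the number of neighbors of $v$ that exceed $v$, so that $\sum_{v>z}r_v=k\ell$. Put $q=\min\{v,z+k\}$. Since $v\notin N^*(v)$ and $|N^*(v)|<z+k$, the set $N^*(v)$ misses a vertex of $[q]$. If $r_v>0$, then $v$ has a neighbor at least $v+r_v$. Hence $s_v(m)\ge1$ for $q\le m<q+r_v$, and (ii) follows.

(iii) The sum $\sum_m s_v(m)$ equals $\sum_{j\in N^*(v)}j-\binom{b_v+k+1}2$. This is the number of pairs $i<j$ with $i\notin N^*(v)$ and $j\in N^*(v)$. The pairs with $i=v$ already contribute $k\ell$ in total, so there are no others. Thus every $N(v)$ is an initial segment of $[n]\setminus\{v\}$.

We show by induction that this property gives the stated form. By (i), the vertices exceeding $n-k$ have degree $k$. So $N(n)=[k]$, and the vertices of $[k]$ have degree $n-1$. If $n<2k$, the vertex $k$ is of both kinds, whence $G=K_{k+1}$. If $n\ge2k$, every vertex exceeding $n-k$ has neighborhood $[k]$. These $2k$ vertices span a red $K_{k,k}$, and $G=B_0\circ G'$. The graph $G'$ inherits the elimination ordering and the initial segment property.
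\end{proof}

Let $d_i=d_G(n+1-i)$ be the degree of the $i$th tight vertex. By Lemma~\ref{lem:window}(i),
\begin{equation}\label{eq:tight}
 d_1=\dots=d_k=k,\qquad d_{m+1}+\dots+d_{m+k}\le k(m+k)\quad(0\le m\le n-z-k).
\end{equation}

\begin{lemma}\label{lem:squares}
Let $X$ be a graph of order $2p$ with a $k$-factor and an elimination ordering in which $p$ vertices are free. Then $X$ is split, with the free vertices as its clique, and
\[
 \sum_{v\in T(X)}d_X(v)^2\le\sum_{v\in T(H_p)}d_{H_p}(v)^2.
\]
Equality holds only if $X$ is one of the graphs $H_p$.
\end{lemma}

\begin{proof}
Since $\ell=0$, the graph $X$ is split and $k\le d_1\le\dots\le d_p\le p$. Let $d_1^*\le\dots\le d_p^*$ be the degrees on $T(H_p)$. Then $d_i^*=k$ for $i\le k$. For $i>k$, the number $d_i^*$ is the least integer that is at least $i$ and congruent to $p$ modulo $k$. So $d^*$ attains equality in \eqref{eq:tight} for $m\ge k$.

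Put $I_m=\sum_{i>m}(d_i^*-d_i)$. For $m\ge\max\{k,p-k\}$ we have $I_m\ge0$, because $d_i\le p$. For $k\le m<p-k$ we have $I_m\ge I_{m+k}$, and for $m<k$ we have $I_m=I_k$. Thus all $I_m$ are nonnegative. With $d_0=0$,
\[
 \sum_i\bigl((d_i^*)^2-d_i^2\bigr)=\sum_i(d_i^*-d_i)^2+2\sum_{m=0}^{p-1}(d_{m+1}-d_m)I_m\ge0,
\]
and equality forces $d=d^*$.

Suppose that $d=d^*$. A tight vertex of degree $p$ has red neighborhood $\{p-k+1,\dots,p\}$. If $p\ge2k$, there are $k$ such vertices. They lie in a red $K_{k,k}$, so $X=X'\circ B_0$, and we continue with $X'$. If $p=k+t<2k$, the last $t$ tight vertices have degree $p$. The vertices of $[t]$ must then be adjacent to the first $k$ tight vertices, and $X$ is a graph $B_t$.
\end{proof}

Our last lemma compares compositions. For $\lambda>0$, put
\[
 \eps=\frac1{\sqrt{\lambda(\lambda+1)}},\qquad \sigma=\sqrt{\frac{\lambda}{\lambda+1}},
 \qquad\text{so that}\quad \sigma^{-1}-\sigma=\eps.
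\]
Let $X$ be a split graph with $\rho(X)\le\lambda$, write $S=S(X)$ and $T=T(X)$, and let $M$ be the $S\times T$ block of its adjacency matrix. Since $\eps\|M\|<1$, for each $W>0$ the system
\begin{equation}\label{eq:system}
 (\lambda+1)x_S=W\mathbf1+Mx_T,\qquad \lambda x_T=M^{\mathsf T}x_S
\end{equation}
has a unique solution. It is nonnegative, it is positive on $S$, and it satisfies $x(S)=\sigma g_XW$, where
\begin{equation}\label{eq:g}
 g_X=\sum_{j\ge0}\eps^{2j+1}\mathbf1^{\mathsf T}(MM^{\mathsf T})^j\mathbf1
 =\eps|S|+\eps^3\sum_{v\in T}d_X(v)^2+\cdots.
\end{equation}
If $X\circ Y$ is connected and has spectral radius $\lambda$, then its Perron vector solves \eqref{eq:system} with $W=x(S)+x(V(Y))$.

\begin{lemma}\label{lem:transfer}
The following statements hold whenever the quantities $g$ in them are defined.
\begin{enumerate}
\item[(i)] $\displaystyle g_{B_t}=\frac{\eps(k+t-t^3\eps^2)}{1-(k^2+2t^2)\eps^2+t^4\eps^4}$.
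\item[(ii)] If $g_X=P/W$ with $W>0$ and $Z=K_j+\overline{K_j}$, then $g_{X\circ Z}=P'/W'$, where $P'=P+j\eps W$ and $W'=W-j\eps P'>0$.
\item[(iii)] If $X\circ Y$ is connected, $X'$ is split, and $\rho(X'\circ Y)\le\rho(X\circ Y)=\lambda$, then $g_{X'}\le g_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the values $\sigma(1+t(k-t)\eps^2)$, $\sigma(1-t^2\eps^2)$, $k\eps$, and $\eps(k+t-t^3\eps^2)$ on $S_1$, $S_2$, $T_1$, and $T_2$. They solve \eqref{eq:system} with $\eps W$ equal to the stated denominator.

(ii) Take a solution for $X\circ Z$ with parameter $W'>0$. Its restriction solves the system for $X$ with $W=W'+x(T(Z))$, and we may scale it so that $W$ has the given value. Each vertex of $S(Z)$ has value $W/(\lambda+1)=\sigma\eps W$, so the whole clique has total value $\sigma P'$. Each vertex of $T(Z)$ has value $\sigma P'/\lambda=\eps P'$.

(iii) Let $x$ be a Perron vector of $X\circ Y$, with parameter $W$. Define $x'$ to agree with $x$ on $Y$ and to solve \eqref{eq:system} on $X'$ with the same $W$. If $A'$ is the adjacency matrix of $X'\circ Y$, then $A'x'-\lambda x'$ equals $\sigma W(g_{X'}-g_X)$ on $S(X')\cup V(Y)$ and vanishes on $T(X')$. The Rayleigh principle now gives (iii).
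\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
In this section, $O(f)$ denotes a quantity of absolute value at most $k^{c'}f$ for some absolute constant $c'$, and $n$ is at least a sufficiently large fixed power of $k$. Put
\[
 L=n+\frac k2,\qquad \lambda_0=\frac{2L}\pi,\qquad
 \lambda^*=\lambda_0-\frac12-\frac1\pi+\frac k{4L}+\frac{k^2+3}{24\lambda_0}.
\]
Up to $O(n^{-2})$, the number $\lambda^*$ is the value displayed in Theorem~\ref{thm:main}. We begin with the two candidates.

\begin{lemma}\label{lem:candidates}
Each of $G_0(n,k)$ and $G_1(n,k)$, when defined, has spectral radius $\lambda^*+O(n^{-2})$. For odd $k$ the two radii differ, and that of $G_1(n,k)$ is larger exactly when \eqref{eq:criterion} holds.
\end{lemma}

\begin{proof}
Let $\lambda$ be one of the two radii. Both graphs contain a clique of order at least $n/2$, so $\eps=O(1/n)$. Define small positive angles $\varphi$ and $\xi_t$ by $2\sin\varphi=k\eps$ and $g_{B_t}=\sin\xi_t/\cos(\xi_t+\varphi)$. Put $\eta_t=2(k+t)\varphi/k-\xi_t$. We have $\tan\xi_t=g_{B_t}\cos\varphi/(1+g_{B_t}\sin\varphi)$, so Lemma~\ref{lem:transfer}(i) and Taylor expansion give
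\begin{equation}\label{eq:eta}
 \eta_t=\frac{t(k-t)(7k+4t)}6\,\eps^3+\frac{k^5f(t/k)}{80}\,\eps^5+O(\eps^7),
\end{equation}
where $f(y)=-9y-155y^2+140y^3+40y^4-16y^5$.

By Lemma~\ref{lem:transfer}(ii), appending $B_0$ sends the pair $(\sin\xi,\cos(\xi+\varphi))$ to the same pair with $\xi+2\varphi$ in place of $\xi$. The second entry stays positive, so $\xi+\varphi$ stays below $\pi/2$. Hence $g_{H_m}=\sin\xi/\cos(\xi+\varphi)$ with $\xi=2m\varphi/k-\eta_t$, where $m\equiv t\pmod k$. This ratio is strictly increasing for $0<\xi<\pi/2-\varphi$.

For $G_0(n,k)$ we have $x(S)=W$, that is, $\sigma\sin\xi=\cos(\xi+\varphi)$. For $G_1(n,k)$, each vertex of $K_{k+1}$ has value $W/(\lambda+1)$. Thus $g_{H_m}=\sigma-k\eps$, that is, $\sin(\xi+2\varphi)=\sigma\cos(\xi+\varphi)$. The solutions of these two equations are $\xi=\pi/4-\varphi/2+\delta$ and $\xi=\pi/4-3\varphi/2-\delta'$, where
\[
 \tan\delta=\tau\cot\Bigl(\frac\pi4+\frac\varphi2\Bigr),\quad
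 \tan\delta'=\tau\tan\Bigl(\frac\pi4+\frac\varphi2\Bigr),\quad
 \tau=\frac{1-\sigma}{1+\sigma}=\frac\eps4+O(\eps^3).
\]
Since $2\tau/(1-\tau^2)=\eps/2$, we have $\tan(\delta+\delta')=\eps/(2\cos\varphi)$. Therefore
\begin{equation}\label{eq:gamma}
 \gamma:=\delta+\delta'-\frac\varphi k=\frac{k^2-1}{24}\,\eps^3+\frac{(k^2-1)(3k^2-2)}{320}\,\eps^5+O(\eps^7).
\end{equation}
Put $\Theta(\eps)=L\varphi/k-\pi/4-\delta$. Let $t$ and $t'$ be the residues modulo $k$ of $n/2$ and $(n-k-1)/2$, when these are integers. The equations become
\begin{equation}\label{eq:exact}
 \Theta=\eta_t\quad\text{for }G_0(n,k),\qquad \Theta=\eta_{t'}-\gamma\quad\text{for }G_1(n,k).
\end{equation}
In both cases $\Theta=O(\eps^3)$. Substituting $\varphi/k=\eps/2+k^2\eps^3/48+O(\eps^5)$ and $\delta=\eps/4-k\eps^2/8+O(\eps^3)$ gives
\[
 \eps^{-1}=\lambda_0-\frac1\pi+\frac k{4L}+\frac{k^2}{24\lambda_0}+O(n^{-2}).
\]
As $\lambda=\eps^{-1}-1/2+\eps/8+O(\eps^3)$, the first assertion follows.

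Now let $k$ be odd. The function $\Theta-\eta_t$ has derivative $L/2+O(1)>0$ for $\eps=O(1/n)$. Hence $\rho(G_1(n,k))-\rho(G_0(n,k))$ has the sign of $\Psi=\gamma+\eta_t-\eta_{t'}$, evaluated at the $\eps$ of $G_1(n,k)$. We have $t'=t-(k+1)/2$ if $t>k/2$, and $t'=t+(k-1)/2$ if $t<k/2$. By \eqref{eq:eta} and \eqref{eq:gamma}, the coefficient of $\eps^3$ in $\Psi$ is, respectively,
\[
 \frac{k+1}{16}\bigl(10k^2-1-(4t-1)^2\bigr)\qquad\text{or}\qquad
 \frac{k-1}{16}\bigl((4t+2k-1)^2-10k^2+1\bigr).
\]
The right inequality in \eqref{eq:criterion} is automatic for $t>k/2$, and the left one for $t<k/2$. This proves the lemma unless the coefficient vanishes.

If it vanishes, then $10k^2-1$ is a square, so $k\ge37$. One of $t/k$ and $t'/k$ then lies in $[0.78,0.80]$, where $f<-23$. The other lies in $[0.28,0.30]$, where $f>-13$. By \eqref{eq:eta} and \eqref{eq:gamma}, the coefficient of $\eps^5$ in $\Psi$ is less than $-1$ if $t>k/2$, and greater than $1$ if $t<k/2$. This agrees with \eqref{eq:criterion}.
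\end{proof}

For the upper bound we perturb the operator $(\mathcal Kf)(u)=\int_0^{L-u}f$ on $L^2[0,L]$. The functions $\cos((2j+1)u/\lambda_0)$, $j\ge0$, form an orthogonal basis of eigenfunctions of $\mathcal K$, with eigenvalues $(-1)^j\lambda_0/(2j+1)$. Let $\psi(u)=\sqrt{2/L}\cos(u/\lambda_0)$, and let $\chi_r$ be multiplication by the indicator of $[0,r]$. We write $\Lambda(\cdot)$ for the largest point of the spectrum of a self-adjoint operator. The next lemma is an instance of second-order perturbation theory \cite{Kato}.

\begin{lemma}\label{lem:perturb}
Let $\mathcal Z$ be self-adjoint with $\|\mathcal Z\|=O(1)$, and let $\Delta\ge1$. If $\int_0^u\mathcal Z\psi=O(\Delta n^{-1/2})$ for all $u\in[0,L]$, then
\[
 \Lambda(\mathcal K-\chi_{L/2}+\mathcal Z)=\lambda_0-\frac12-\frac1\pi+\frac1{8\lambda_0}
 +\ip{\mathcal Z\psi}\psi+\frac{\|\mathcal Z\psi\|^2}{\lambda_0}+O(\Delta n^{-2}).
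\]
\end{lemma}

\begin{proof}
Let $\mathcal R$ be $(\lambda_0-\mathcal K)^{-1}$ on $\psi^\perp$, with $\mathcal R\psi=0$. Let $\mathcal Y$ be self-adjoint of norm $O(1)$. Then $\Lambda(\mathcal K+\mathcal Y)=\lambda_0+O(1)$, and this is an eigenvalue because $\mathcal K$ is compact. As $\mathcal K$ has norm $\lambda_0/3$ on $\psi^\perp$, an eigenfunction can be written as $\psi+g$ with $g\perp\psi$. Projecting the eigenvalue equation onto $\psi^\perp$ gives $\|g-\mathcal R\mathcal Y\psi\|=O(n^{-2})$. Projecting it onto $\psi$ then gives
\begin{equation}\label{eq:second}
 \Lambda(\mathcal K+\mathcal Y)=\lambda_0+\ip{\mathcal Y\psi}\psi+\ip{\mathcal R\mathcal Y\psi}{\mathcal Y\psi}+O(n^{-2}).
\end{equation}
Expansion in eigenfunctions shows that $\|\mathcal Rf-f/\lambda_0\|\le\frac32\lambda_0^{-2}\|\mathcal Kf\|$ for all $f$. The hypothesis gives $\|\mathcal K\mathcal Z\psi\|=O(\Delta)$ and, after integration by parts, $\ip{\mathcal Z\psi}{\chi_{L/2}\psi}=O(\Delta/n)$. Applying \eqref{eq:second} to $\mathcal Z-\chi_{L/2}$ and to $-\chi_{L/2}$ and subtracting, we get
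\[
 \Lambda(\mathcal K-\chi_{L/2}+\mathcal Z)-\Lambda(\mathcal K-\chi_{L/2})
 =\ip{\mathcal Z\psi}\psi+\frac{\|\mathcal Z\psi\|^2}{\lambda_0}+O(\Delta n^{-2}).
\]

It remains to compute $\lambda=\Lambda(\mathcal K-\chi_{L/2})$. For an eigenfunction $f$ and $0\le u\le L/2$, put $P(u)=\int_0^uf$ and $W(u)=\int_0^{L-u}f$. Then $P'=W/(\lambda+1)$, $W'=-P/\lambda$, and $P(0)=0$. So $(P,W)$ is proportional to $(\sigma\sin\eps u,\cos\eps u)$. Since $P(L/2)=W(L/2)$ and $\lambda=\lambda_0+O(1)$, we have $\eps L/2=\arctan\sigma^{-1}=\pi/4+\eps/4+O(\eps^3)$. Thus $\lambda=\lambda_0-1/2-1/\pi+1/(8\lambda_0)+O(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be extremal, and label it as in Section~2 by means of Corollary~\ref{cor:order}. Put $h_i=n-i-b_i$. By \eqref{eq:ferrers} and Lemma~\ref{lem:window}(i),
\[
 h_i\ge0,\qquad h_{i+1}\ge h_i-1,\qquad \sum_{i=m-k+1}^mh_i=\binom k2+s(m)\quad(k\le m\le n).
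\]
We truncate this sequence at $\kappa=2k^2$. Define
\[
 \hat h_i=\min\{h_i,\kappa\},\qquad \beta_i=n-i-\hat h_i,\qquad
 \hat s(m)=\sum_{i=m-k+1}^m\hat h_i-\binom k2\quad(k\le m\le n),
\]
and put $\Delta=1+\sum_m\hat s(m)$. Then $0\le\hat s(m)\le k\kappa$. The sequence $\beta_i=\max\{b_i,n-i-\kappa\}$ is nonincreasing and lies in $[0,n-k]$, and $j\le\beta_i$ if and only if $i\le\beta_j$. If $h_i\ge\kappa$ and $i\le n-k$, then $\hat h_j\ge\kappa-k$ for $i\le j\le i+k$, and so
\begin{equation}\label{eq:large}
 \hat s(i+k-1)+\hat s(i+k)\ge2k(\kappa-k)-k(k-1)>k\kappa.
\end{equation}

\begin{claim}\label{cl:center}
There are an integer $\zeta=n/2+O(1)$ and integers $0\le\alpha(m)\le\hat s(m)$, vanishing unless $m=n/2+O(1)$, such that
\[
 d_G(i)+\mathbf1_{i\le\zeta}\le\beta_i+k\quad(i\in[n]),\qquad
 k\Bigl(\frac n2-\zeta\Bigr)\le\sum_m\alpha(m)\le k\min\{\ell,\kappa\}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:center}]
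If $\ell>\kappa$, take $\zeta=\lceil n/2\rceil$ and $\alpha=0$. This works because $b_i+1\le z\le n-i-\kappa\le\beta_i$ for $z<i\le\zeta$. If $\ell\le\kappa$, take $\zeta=z$. It then suffices to show that $\sum_{m=z+1}^{z+3k-1}\hat s(m)\ge k\ell$. This follows from \eqref{eq:large} if $h_i\ge\kappa$ for some $i$ with $z-k+2\le i\le z+2k-1$. Otherwise it follows from Lemma~\ref{lem:window}(ii).
\end{proof}

\begin{claim}\label{cl:bound}
Let $V=\sum_{i=1}^n\bigl[(\hat h_i-\frac{k-1}2)^2-\frac{k^2-1}{12}\bigr]$ and $e(m)=\hat s(m)-\alpha(m)$. Then
\[
 \rho(G)\le\lambda^*-\frac1{kL}\sum_{m=k}^ne(m)\sin\frac{\pi m}n+\frac V{2\lambda_0L}+O(\Delta n^{-2}).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bound}]
Let $\lambda=\rho(G)$, and let $y_1\ge\dots\ge y_n$ be the entries of a Perron vector in decreasing order. One of the vertices carrying $y_1,\dots,y_i$ has label at least $i$, and hence degree at most $d_G(i)$. Use the eigenvalue equation at this vertex, adding its own entry to both sides if $i\le\zeta$. By Claim~\ref{cl:center}, we obtain
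\[
 (\lambda+\mathbf1_{i\le\zeta})y_i\le y_1+\dots+y_{\beta_i+k}.
\]
Let $\mathcal M$ be the integral operator whose kernel is the indicator of $\{(u,v):0<u\le n,\ v\le\beta_{\lceil u\rceil}+k\}$, and put
\[
 \mathcal Z=\tfrac12(\mathcal M+\mathcal M^*)-\mathcal K+\chi_{L/2}-\chi_\zeta.
\]
Testing with the step function $y_{\lceil u\rceil}$, extended by zero to $(n,L]$, gives $\lambda\le\Lambda(\mathcal K-\chi_{L/2}+\mathcal Z)$. The kernel of $\mathcal M-\mathcal K$ is bounded by $1$ and is supported where $u+v=L+O(1)$. Hence $\|\mathcal Z\|=O(1)$.

Let $a(u)=O(1)$ be the integral of this kernel over $v$. For $i\in[n]$ and $i-1<u\le i$,
\begin{equation}\label{eq:a}
 a(u)=\beta_i+k-(L-u)=\Bigl(\frac{k-1}2-\hat h_i\Bigr)+\Bigl(u-i+\frac12\Bigr).
\end{equation}
Thus $\int_{m-k}^ma=-\hat s(m)$, so $\int_0^ua=O(\Delta)$ for all $u$. Also $\int_0^La^2=V+nk^2/12+O(1)$. By the symmetry of $\beta$, the integral of the kernel over $u$ equals $a(v-k)$ for $k<v\le n$. Consequently $\mathcal Z\psi=O(n^{-1/2})$ everywhere, and outside a set of measure $O(1)$,
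\[
 (\mathcal Z\psi)(u)=\sqrt{\frac2L}\,\sin\Bigl(\frac u{\lambda_0}\Bigr)\,\frac{a(u)+a(u-k)}2+O(n^{-3/2}).
\]
Integration by parts shows that the hypothesis of Lemma~\ref{lem:perturb} holds. By convexity,
\begin{equation}\label{eq:norm}
 \|\mathcal Z\psi\|^2\le\frac2L\int_0^La(u)^2\sin^2\frac u{\lambda_0}\,du+O(1/n).
\end{equation}
Next, $(\mathcal M-\mathcal K)\psi(u)=\int_{L-u}^{L-u+a(u)}\psi$. Expanding $\psi$ at $L-u$ and using $\psi(L/2)^2=1/L$, we get
\begin{equation}\label{eq:first}
 \ip{\mathcal Z\psi}\psi=\frac{L/2-\zeta}L+\frac1L\int_0^Lwa
 -\frac1{\lambda_0L}\int_0^La(u)^2\cos^2\frac u{\lambda_0}\,du+O(n^{-2}),
\end{equation}
where $w(u)=\sin(\pi u/L)$.

We first evaluate $\int wa$. The last bracket in \eqref{eq:a} contributes $\frac1{12}\sum_iw'(i-\frac12)+O(1/n)=O(1/n)$. The number $w(i-\frac12)$ differs by $O(n^{-2})$ from the mean of $w(m-\frac k2)$ over $i\le m<i+k$. Finally, $w=O(1/n)$ within distance $O(1)$ of $0$ and $L$. Hence
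\[
 \int_0^Lwa=-\frac1k\sum_m\hat s(m)\,w\Bigl(m-\frac k2\Bigr)+O(1/n)
 =-\frac1k\sum_m\hat s(m)\sin\frac{\pi m}n+O(\Delta/n).
\]
On the support of $\alpha$ we have $\sin(\pi m/n)=1+O(n^{-2})$. By Claim~\ref{cl:center}, the first two terms of \eqref{eq:first} therefore sum to at most
\[
 \frac k{4L}-\frac1{kL}\sum_me(m)\sin\frac{\pi m}n+O(\Delta n^{-2}).
\]

For the quadratic terms, let $\Omega$ be the symmetric difference of the sets
\[
 \{(u,v)\in(0,n]^2:v\le\beta_{\lceil u\rceil}\}\qquad\text{and}\qquad\{(u,v)\in(0,n]^2:u+v\le L-k\}.
\]
By \eqref{eq:a}, every continuous function $g$ with $|g|\le1$ satisfies
\[
 \int_0^Lga^2=2\iint_\Omega g(u)\,|u+v-L+k|\,du\,dv+O(1).
\]
The set $\Omega$ is symmetric in $u$ and $v$ and has area $O(n)$. On it, $u+v=L+O(1)$ and so $\cos^2(v/\lambda_0)=\sin^2(u/\lambda_0)+O(1/n)$. Thus the weighted integrals of $a^2$ in \eqref{eq:norm} and \eqref{eq:first} differ by $O(1)$, and each equals $\frac12\int a^2+O(1)$. Their joint contribution in Lemma~\ref{lem:perturb} is at most
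\[
 \frac1{2\lambda_0L}\int_0^La^2+O(n^{-2})=\frac V{2\lambda_0L}+\frac{k^2}{24\lambda_0}+O(n^{-2}).
\]
Adding the terms in Lemma~\ref{lem:perturb} proves the claim.
\end{proof}

\begin{claim}\label{cl:structure}
We have $G=X\circ Y$, where $X$ satisfies the hypothesis of Lemma~\ref{lem:squares} with $p=O(1)$, and $Y$ has one of the forms in Lemma~\ref{lem:window}(iii).
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:structure}]
Call $m$ \emph{balanced} if $k\le m<n$ and $\hat s(m)=\hat s(m+1)=0$. All but $O(\Delta)$ indices are balanced. For a balanced $m$, the integers $\hat h_{m-k+1},\dots,\hat h_m$ have mean $(k-1)/2$, and $\hat h_{m+1}=\hat h_{m-k+1}$. Read cyclically, they decrease by at most one in each step, so their values form an interval of integers. When they are sorted, the $i$th and the $j$th differ by at most $|i-j|$. Hence
\[
 \sum_{i=m-k+1}^m\Bigl(\hat h_i-\frac{k-1}2\Bigr)^2
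 =\frac1k\sum_{m-k<i<j\le m}(\hat h_i-\hat h_j)^2\le\frac{k(k^2-1)}{12}.
\]
Equality holds only if the cyclic sequence is $k-1,k-2,\dots,0$. Otherwise we call $m$ \emph{bad}, and the two sides differ by at least $1/k$. Let $N_0$ be the number of bad indices. Summing over $m$ gives $V\le-N_0/k^2+O(\Delta)$.

By Lemma~\ref{lem:candidates}, $\rho(G)\ge\lambda^*+O(n^{-2})$. We also have $n\sin(\pi m/n)\ge2\min\{m,n-m\}$ and $\Delta=\sum_me(m)+O(1)$. So Claim~\ref{cl:bound} yields
\[
 N_0+\sum_me(m)\min\{m,n-m\}\le c_1\Bigl(1+\sum_me(m)\Bigr)
\]
for some $c_1=O(1)$. On the right, the terms with $\min\{m,n-m\}\le2c_1$ contribute $O(1)$, and the other terms contribute at most half of the left side. Thus the left side is $O(1)$. The numbers $e(m)$ are nonnegative integers. Hence $N_0=O(1)$, and there is an integer $m_0=O(1)$, $m_0\ge k$, with $e(m)=0$ for $m_0\le m\le n-m_0$.

By Claim~\ref{cl:center}, the sum of $\hat s(m)$ over this range is at most $k\min\{\ell,\kappa\}$. By \eqref{eq:large}, $h_i<\kappa$ for $m_0\le i\le n-m_0-k$. This implies $\ell\le\kappa$, since otherwise $h_{\lceil n/2\rceil}\ge\lfloor n/2\rfloor-z+1>\kappa$. After increasing $m_0$ by $k$, we have $\hat s=s$ on the range, and so
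\begin{equation}\label{eq:total}
 \sum_{m=m_0}^{n-m_0}s(m)\le k\ell.
\end{equation}
By Lemma~\ref{lem:window}(ii), $s(m)=0$ in this range unless $z<m<z+2k$.

Since $N_0=O(1)$, some balanced $m<n-m_0$ with $m=n-O(1)$ is not bad. Therefore there is an integer $p=O(1)$, $p>m_0$, with $h_{n-p}=0$ and $h_{n-p+1}=k-1$. That is, $b_{n-p}=p$ and $b_{n-p+1}=p-k$. Every vertex $v>n-p$ is tight, has degree at most $p$, and satisfies $s_v(p)=0$. Hence $N(v)\subseteq[p]$. The $kp$ red edges at these vertices are then all the red edges at $[p]$. Moreover, $b_i\ge p$ for $i\le n-p$.

It follows that $G=X\circ Y$, where $Y$ is induced by $\{p+1,\dots,n-p\}$ and $S(X)=[p]$. No red edge joins $X$ to $Y$, so both graphs inherit a $k$-factor and an elimination ordering, and $X$ has $p$ free vertices. The graph $Y$ has the same value of $\ell$ as $G$. For $p\le m\le n-p$, the vertices of $X$ contribute nothing to $s(m)$, so $s(m)$ equals the corresponding quantity of $Y$ at $m-p$. By \eqref{eq:total}, Lemma~\ref{lem:window}(iii) applies to $Y$.
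\end{proof}

The graph $H_p\circ Y$ has a unique $k$-factor, so Lemma~\ref{lem:transfer}(iii) gives $g_{H_p}\le g_X$ at $\lambda=\rho(G)$. If $X$ were not one of the graphs $H_p$, then Lemma~\ref{lem:squares}, \eqref{eq:g}, and $p=O(1)$ would give $g_{H_p}-g_X\ge\eps^3+O(\eps^5)>0$. Hence $G=H_p\circ Y$, which is a graph $G_0(n,k)$ or $G_1(n,k)$. For even $k$, only one of the two is defined. For odd $k$, Lemma~\ref{lem:candidates} decides between them. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:questions}}
We use the bound of Hong, Shu, and Fang \cite{HSF} and Nikiforov \cite{Nikiforov}. It states that a connected graph $G$ of order $n$ and minimum degree at least $k$ satisfies
\begin{equation}\label{eq:HSF}
 \rho(G)^2-(k-1)\rho(G)\le2|E(G)|-k(n-1).
\end{equation}
Indeed, if $A$ is the adjacency matrix, then the row of $A^2-(k-1)A$ at $v$ has sum $2|E(G)|-kd_G(v)-\sum_{u\notin N[v]}d_G(u)$. This also shows that equality holds when every degree is $k$ or $n-1$.

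\begin{proof}[Proof of Theorem~\ref{thm:questions}]
(i) A graph $Q$ exists because $0\le2k-n<k$ and $k(2k-n)$ is even. In $Q+K_{n-k}$ the vertices of $Q$ have degree $k$, and the edges at them form the only $k$-factor. This graph has $nk/2+\binom{n-k}2$ edges and attains equality in \eqref{eq:HSF}. So an extremal graph $G$ has at least $\binom{n-k}2$ blue edges. By Corollary~\ref{cor:order} and Lemma~\ref{lem:window}(i), some $k$ vertices of $G$ meet no blue edge. The other $n-k$ vertices therefore form a blue clique, and each has those $k$ vertices as its red neighbors. Thus $G=Q+K_{n-k}$ for some $(2k-n)$-regular $Q$.

\medskip\noindent(ii) Let $k=2$ and $n=2m$. By (i), we may assume that $m\ge3$. Let $G$ be extremal, and let $d=(d_1,\dots,d_m)$ list the degrees of its first $m$ tight vertices. Then $d_m\le m$: if $z=m$ the tight vertices are independent, and if $z<m$ we have $d_m\le z+1$ by \eqref{eq:ferrers}. Let $\Gamma(d)$ be the split graph with clique $[m]$ whose $i$th independent vertex has neighborhood $[d_i]$. The next claim uses the edge shift of Kelmans \cite{Kelmans}.

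\begin{claim}\label{cl:threshold}
$\rho(G)\le\rho(\Gamma(d))$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:threshold}]
Consider the connected graphs of order $2m$ that have distinct vertices $v_1,\dots,v_m$ of degrees at most $d_1,\dots,d_m$. Choose one, $R$, of largest spectral radius, with Perron vector $x$. Its other vertices form a clique $S$.

Suppose that $x_v>x_u$ for some $v=v_i$ and $u\in S$. Then $v$ has a neighbor outside $N[u]$. Replace each edge $uw$ with $w\notin N[v]$ by $vw$, and add $uv$ if it is missing. The new graph is connected and satisfies the degree conditions, with $u$ in the role of $v_i$. It differs from $R$, since otherwise $v$ would be adjacent to all of $S$ and to one further vertex. By the Rayleigh principle its spectral radius is larger, a contradiction.

So the $m$ largest entries of $x$ are attained on $S$. Delete all edges at $v_1,\dots,v_m$, and join each $v_i$ to the $d_i$ vertices of $S$ with the largest entries. This produces $\Gamma(d)$ and does not decrease the Rayleigh quotient of $x$.
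\end{proof}

Let $d^*$ be the degree sequence on $T(H_m)$. It is $(2,2,4,4,\dots)$ for even $m$ and $(2,2,3,5,5,\dots)$ for odd $m$.

\begin{claim}\label{cl:degrees}
$d=d^*$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:degrees}]
Suppose that $d\ne d^*$. We show that $\rho(\Gamma(d))<\rho(H_m)$, which contradicts Claim~\ref{cl:threshold} and the extremality of $G$. Put $d_i'=\max\{d_i,i\}$. By \eqref{eq:tight}, we have $d_1=2$ and $d_i\le i+1$, and $d_i=i+1$ implies $d_{i+1}=i+1$. Hence $\Gamma(d')$ is a composition of copies of $B=B_0$ and $E=K_1+\overline{K_1}$, beginning with $B$. We write compositions as words. Note that $\rho(\Gamma(d))\le\rho(\Gamma(d'))$, strictly if $d\ne d'$.

Replacing $EE$ by $B$ adds an edge, and so increases the spectral radius. Replacing $BE$ by $EB$ also increases it. To see this, let $\lambda$ be the spectral radius before the change, and suppose that it does not increase. Let $(P,W)$ and $(P',W')$ be the pairs from Lemma~\ref{lem:transfer}(ii) just before and just after $BE$, starting from $(0,1)$ for the empty prefix. Multiplying out the two steps shows that $EB$ gives the pair $(P'+2\eps^3W,\ W'+2\eps^3P)$ instead. Every prefix of the original word satisfies $\sigma g\le1$, because its Perron vector has $x(S)\le W$. Thus $P'\le W'/\sigma$ and $P+2\eps W<W/\sigma$, and the latter gives $P<\sigma W$. So $PP'<WW'$, and the new pair has a larger ratio. This contradicts Lemma~\ref{lem:transfer}(iii).

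If $m$ is even, these replacements turn $\Gamma(d')$ into $B^{m/2}=H_m$, and at least one inequality on the way is strict. Let $m=2j+3$, and write $y=\eps^2$.

\medskip\noindent\textbf{Case 1:} $\Gamma(d')\ne BEB^j$.

Here $j\ge1$, and the replacements turn $\Gamma(d')$ into $BBEB^{j-1}$. Let $\lambda$ be the spectral radius of this graph. Since $BBE$ has $10$ vertices and $27$ edges, we have $\lambda\ge5.4$ and $y<1/34$. If $\rho(H_m)\le\lambda$, then Lemma~\ref{lem:transfer}(i) and (ii) give
\[
 \frac{g_{B_1\circ B}}\eps=\frac{5-13y+2y^2}{1-16y+27y^2-4y^3}
 >\frac{5-20y+16y^2}{1-17y+36y^2-16y^3}=\frac{g_{BBE}}\eps,
\]
because the cross products differ by $2y(1-34y)+y^3(234-232y+32y^2)>0$. This contradicts Lemma~\ref{lem:transfer}(iii), so $\rho(H_m)>\lambda$.

\medskip\noindent\textbf{Case 2:} $\Gamma(d')=BEB^j$.

Now $d'=d^*$, and $d$ can differ from $d'$ only in that $d_3=2$. So $\Gamma(d)=\Gamma(2,2,2)\circ B^j$. Its spectral radius $\lambda$ is at least $3$, whence $y\le1/12$. If $\rho(H_m)\le\lambda$, then
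\[
 \frac{g_{B_1}}\eps=\frac{3-y}{1-6y+y^2}>\frac{3-6y}{1-6y}=\frac{g_{\Gamma(2,2,2)}}\eps,
\]
because the cross products differ by $y(5-33y+6y^2)>0$. This again contradicts Lemma~\ref{lem:transfer}(iii).
\end{proof}

Suppose that $z<m$. Since $m=d_m\le z+1$, we have $z=m-1$. If $m=3$, the tight vertices have degrees $2,2,3,3$, so $G$ has nine edges and \eqref{eq:HSF} gives $\rho(G)<3.5$. But $\rho(B_1)^2$ is at least the mean square degree $74/6>3.5^2$, a contradiction.

If $m\ge4$, then $d_{m-1}=m$, so the last three tight vertices come after the first $m-2$ free vertices. Those free vertices therefore take all red edges at the first $m-2$ tight vertices. The remaining four vertices induce a red $4$-cycle without chords. Adding a chord keeps the $2$-factor unique, since the status of every edge at an earlier vertex is forced as in (a). This contradicts extremality. Hence $z=m$, and Lemma~\ref{lem:squares} gives $G=H_m=G_0(n,2)$.

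\medskip\noindent(iii) Here $G_0(n,k)=B_t$ with $t=\lfloor k/2\rfloor+1<k$. Let $\lambda=\rho(B_t)$. A Perron vector $x$ is constant on each of the four classes; let $b$ and $d$ be its values on $S_2$ and $T_2$. Choose $S'\subseteq S_2$ with $|S'|=k-t$, and reattach every vertex of $T_1$ to exactly $S_1\cup S'$. This leaves the sum of $x_ux_v$ over the edges unchanged. Then make $T_2$ a clique, which increases the sum by $\binom t2d^2>0$. The resulting graph is $B_0\circ K_{2t}$. If $k$ is odd, then $2t=k+1$, so this graph has a unique $k$-factor and we are done.

If $k$ is even, then $2t=k+2$. We also delete a matching of $t-1$ edges between $T_2$ and $S_2\setminus S'$. The result is $B_0\circ(Q+K_2)$, where $Q$ is $(k-2)$-regular of order $k$, and it has a unique $k$-factor. The total change in the sum is $(t-1)d\,(td/2-b)$. We have $\lambda d=x(S_1\cup S_2)$, and $x$ is at most $d$ on $T_1$. Hence $(\lambda+1)b\le(\lambda+k)d$. As $B_t$ contains $K_{k+t+1}$, we have $\lambda\ge k+t$, and so
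\[
 \frac bd\le\frac{2k+t}{k+t+1}.
\]
For $k=4$ this bound is $11/8<t/2$, and for $k\ge6$ it is less than $2\le t/2$. The change is therefore positive, and $G_0(n,k)$ is not extremal. This proves Theorem~\ref{thm:questions}.
\end{proof}

\end{document}
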